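\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}

\title[Specialization of skew Specht modules]{Specialization of skew Specht modules without straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke algebra, $0$-Hecke algebra, specialization functor, skew Specht module}
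\subjclass[2020]{20C08, 05E10}

\begin{document}

\begin{abstract}
Kim, Lee, and Oh showed that the skew Specht module of the Hecke algebra over $\C[v^{1/2}]$ specializes to the corresponding skew Specht module at the generic parameter and at every nonzero one, and to the $0$-Hecke skew Specht module at $v=0$. We give a short, self-contained proof of this theorem by a dimension count. The upper bound is obtained at $v=0$, where an antisymmetrizer reduces to a single monomial. No Garnir elements or straightening algorithm are needed, and the standard basis theorem comes out as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

The Hecke algebra $H_{R;a}(\SG_n)$ deforms the group algebra of the symmetric group by means of a parameter $a\in R$. For invertible $a$, its representations are studied through the Specht modules of Dipper and James \cite{DJ}. For $a=0$, the irreducible modules are one-dimensional and were classified by Norton \cite{Norton}. Carter \cite{Carter} compared the two cases at the level of composition factors.

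Recently, Kim, Lee, and Oh \cite{KLO26} made a comparison at the level of modules. They attached to each skew shape a left ideal $S^{\lambda/\mu}(R;a)$ of $H_{R;a}(\SG_n)$, which deforms the skew representations studied in \cite{JP,GW}. They proved that $S^{\lambda/\mu}(\C[v^{1/2}];v)$ specializes to the corresponding left ideal whenever the image of $v$ is nonzero, and that at $v=0$ it specializes to the module $X_{\lambda/\mu}$ on standard tableaux introduced in \cite{KLO24}; see \cite[Theorem 4.5]{KLO26}.

Their proof first establishes a standard basis over $\C[v^{1/2}]$. This requires constructing Garnir elements from coset representatives and proving the Garnir relations \cite[Lemma A.3]{KLO26}. An inductive straightening algorithm, which keeps track of divisibility by $v$, then gives the basis \cite[Lemmas 4.11 and 4.12]{KLO26}. For ordinary shapes and invertible parameter, the basis theorem goes back to \cite[Theorem 5.6]{DJ}. A similar divisibility condition, in another normalization, is part of the definition of a $W$-graph ideal \cite{HN}, and Nguyen \cite{Nguyen} obtained it for $W$-graph modules of skew shape.

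The purpose of this paper is to prove the specialization theorem without first finding a basis. The module $S^{\lambda/\mu}(\C[v^{1/2}];v)$ is free over $\C[v^{1/2}]$, so all of its specializations have the same dimension. We may therefore bound that dimension from above at $v=0$ and from below at $v\neq0$. At $v=0$ there is nothing to straighten, because each row-standard tableau that is not standard simply gives the zero vector.

In Section~\ref{sec:prelim}, we fix notation and define the modules. In Section~\ref{sec:main}, we prove the upper bound (Lemma~\ref{lem:vanish}) and the lower bound (Lemma~\ref{lem:indep}), and deduce the theorem (Theorem~\ref{thm:main}). We then recover the standard basis (Corollary~\ref{cor:basis}).

Two ingredients are classical, and we prove both in full. The pigeonhole argument in Lemma~\ref{lem:vanish} is the opening step of the usual proof of the Garnir relations; see \cite[Theorem 7.2]{James}, and \cite[Lemma 4.1]{DJ} and \cite[Lemma A.3]{KLO26} for Hecke algebras. Lemma~\ref{lem:indep} is the leading term argument of \cite[Lemma 5.1]{DJ}, stated for skew shapes in \cite[Lemma A.2]{KLO26}. Our contribution is to reduce the pigeonhole identity modulo $v$ at once, and to replace the rest of the straightening theory by a dimension count.

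\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $s_k=(k\ \,k+1)$. Permutations are composed as functions, and $\ell$ denotes the length. Thus $\ell(s_ku)<\ell(u)$ exactly when $k+1$ precedes $k$ in the one-line notation of $u$.

\subsection{Hecke algebras}

The facts in this subsection are standard; see \cite{Mathas}. Let $R$ be a principal ideal domain and $a\in R$. The algebra $H_{R;a}(\SG_n)$ is free over $R$ with basis $\{T_u\mid u\in\SG_n\}$. Writing $T_k=T_{s_k}$, we have
\begin{equation}\label{eq:mult}
T_kT_u=\begin{cases}
T_{s_ku}&\text{if }\ell(s_ku)>\ell(u),\\
aT_{s_ku}+(a-1)T_u&\text{if }\ell(s_ku)<\ell(u).
\end{cases}
\end{equation}
In particular, $T_uT_{u'}=T_{uu'}$ whenever $\ell(uu')=\ell(u)+\ell(u')$.

Given a partition of $[n]$ into intervals, called \emph{blocks}, the permutations preserving each block form a \emph{Young subgroup} $W$. Its longest element $w_W$ reverses each block. If $u$ is increasing on each block, then $\ell(u\sigma)=\ell(u)+\ell(\sigma)$ for all $\sigma\in W$. If $u^{-1}$ is increasing on each block, then $\ell(\sigma u)=\ell(\sigma)+\ell(u)$ for all $\sigma\in W$. Set
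\[
\bfx_W:=\sum_{\sigma\in W}T_\sigma
\quad\text{and}\quad
\bfy_W:=\sum_{\sigma\in W}\sgn(\sigma)\,a^{\ell(w_W)-\ell(\sigma)}T_\sigma .
\]
For $s_k\in W$, we have $T_k\bfx_W=a\bfx_W$ and $T_k\bfy_W=\bfy_WT_k=-\bfy_W$. Hence, for all $u\in\SG_n$ and $\sigma\in W$,
\begin{equation}\label{eq:sign}
T_{u\sigma}\bfy_W=\sgn(\sigma)T_u\bfy_W
\quad\text{and}\quad
\bfy_WT_{\sigma u}=\sgn(\sigma)\bfy_WT_u .
\end{equation}
Indeed, it suffices to take $\sigma=s_k$, and then one of the two basis elements involved is the product of the other with $T_k$.

\subsection{Young diagrams and tableaux}

Fix a skew shape $\lambda/\mu$ with $n$ boxes, drawn in English notation. Number the boxes $1,\dots,n$ along the rows, from left to right and from the top row down, and identify each box with its number. A \emph{tableau} is then a permutation $t\in\SG_n$, with entry $t(b)$ in box $b$, and the one-line notation of $t$ is its row word. The tableau $s_kt$ is obtained by exchanging the entries $k$ and $k+1$.

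A tableau is \emph{row-standard} if its rows increase, and \emph{standard} if its columns increase as well. Let $\SYT(\lambda/\mu)$ be the set of standard tableaux. For $t\in\SYT(\lambda/\mu)$,
\begin{equation}\label{eq:position}
\text{$k+1$ is strictly right of $k$}\iff\text{$k+1$ is weakly above $k$}.
\end{equation}
This holds because $k+1$ cannot be weakly northwest of $k$, and it cannot be strictly southeast of $k$ since some entry would then lie between the two.

Let $w(m)$ be the $m$th box when the columns are read from top to bottom and from the leftmost column on. Then $w\in\SG_n$, and $tw$ is the column word of $t$. Let $P$ be the Young subgroup whose blocks are the rows. Let $Q$ be the Young subgroup whose blocks are the preimages under $w$ of the columns.

\subsection{The modules and the specialization functors}

\begin{definition}[{\cite[Definitions 4.2 and 4.4]{KLO26}}]\label{def:modules}
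\leavevmode
\begin{enumerate}
\item Put $\bfz:=\bfy_PT_w\bfx_Q\in H_{R;a}(\SG_n)$. The \emph{skew Specht module} is the left ideal $S^{\lambda/\mu}(R;a):=H_{R;a}(\SG_n)\,\bfz$.
\item The \emph{$0$-Hecke skew Specht module} $X_{\lambda/\mu}$ is the $H_{\C;0}(\SG_n)$-module with basis $\SYT(\lambda/\mu)$ and action
\[
T_k\cdot t=\begin{cases}
-t&\text{if $k+1$ is strictly right of $k$ in $t$},\\
s_kt&\text{if it is not, and $s_kt$ is standard},\\
0&\text{otherwise}.
\end{cases}
\]
\end{enumerate}
\end{definition}

The permutation $w^{-1}$ is increasing on each row. For $\sigma\in P$, the permutation $\sigma w$ is increasing on each block of $Q$, because $\sigma$ preserves rows and lower rows have larger numbers. Hence $\ell(\sigma w\rho)=\ell(\sigma)+\ell(w)+\ell(\rho)$ for $\sigma\in P$ and $\rho\in Q$. With $N:=\ell(w_P)$, this gives
\begin{equation}\label{eq:z}
\bfz=\sum_{\sigma\in P}\sgn(\sigma)\,a^{N-\ell(\sigma)}\,T_{\sigma w}\bfx_Q
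=a^NT_w+(\text{longer terms}).
\end{equation}
Here and below, ``longer terms'' means a linear combination of basis elements indexed by permutations strictly longer than the one displayed. By \eqref{eq:sign}, we also have
\begin{equation}\label{eq:row}
T_{t\sigma}\bfz=\sgn(\sigma)T_t\bfz\qquad(t\in\SG_n,\ \sigma\in P).
\end{equation}

Let $v^{1/2}$ be an indeterminate, and set
\[
A:=\C[v^{1/2}],\qquad H:=H_{A;v}(\SG_n),\qquad S:=S^{\lambda/\mu}(A;v).
\]
A ring homomorphism $f$ from $A$ to a field $F$ defines the \emph{specialization functor}
\[
\calF_f(M):=H_{F;f(v)}(\SG_n)\otimes_HM\cong F\otimes_AM .
\]
We use the inclusion $\iota\colon A\to\C(v^{1/2})$ and the evaluations $\theta_q\colon A\to\C$, $v^{1/2}\mapsto q$, for $q\in\C$.

\section{Skew Specht modules and $0$-Hecke skew Specht modules}\label{sec:main}

This section is devoted to the following result.

\begin{theorem}[{\cite[Theorem 4.5]{KLO26}}]\label{thm:main}
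For every skew shape $\lambda/\mu$ with $n$ boxes, the module $S=S^{\lambda/\mu}(\C[v^{1/2}];v)$ has the following specializations.
\begin{enumerate}
\item $\calF_\iota(S)\cong S^{\lambda/\mu}(\C(v^{1/2});v)$ as $H_{\C(v^{1/2});v}(\SG_n)$-modules.
\item $\calF_{\theta_q}(S)\cong S^{\lambda/\mu}(\C;q^2)$ as $H_{\C;q^2}(\SG_n)$-modules, for every nonzero $q\in\C$.
\item $\calF_{\theta_0}(S)\cong X_{\lambda/\mu}$ as $H_{\C;0}(\SG_n)$-modules.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first gives the upper bound on the dimension.

\begin{lemma}\label{lem:vanish}
If $t$ is row-standard but not standard, then $T_t\bfz\in vS$.
\end{lemma}

\begin{proof}
Choose a box $b$ directly above a box $b'$ with $t(b)>t(b')$, and let $I:=\{b,b+1,\dots,b'\}$. This interval consists of the end of one row, from $b$ on, and the beginning of the next row, up to $b'$. It meets every column that meets these two rows, and it meets one of them twice. Let $W$ be the Young subgroup of all permutations of $I$.

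\emph{Step 1.} We show that $\bfy_W\bfz=0$. By \eqref{eq:z}, it suffices to show that $\bfy_WT_u\bfx_Q=0$ for $u=\sigma w$ with $\sigma\in P$. The set $\sigma^{-1}(I)$ lies in the same two rows as $I$, and it has more boxes than these rows have columns. So two of its boxes share a column. They are $w(m)$ and $w(m+1)$ for some $s_m\in Q$. Then $u(m)<u(m+1)$ both belong to $I$, so $T_uT_m=T_{us_m}=T_{\tau u}$ for a transposition $\tau\in W$. By \eqref{eq:sign},
\[
v\,\bfy_WT_u\bfx_Q=\bfy_WT_uT_m\bfx_Q=\bfy_WT_{\tau u}\bfx_Q=-\bfy_WT_u\bfx_Q .
\]
Since $H$ is free over $A$ and $1+v\ne0$, we get $\bfy_WT_u\bfx_Q=0$.

\emph{Step 2.} By definition, $\bfy_W\equiv\pm T_{w_W}\pmod{vH}$. Thus Step 1 gives $T_{w_W}\bfz\in vS$.

Let $\sigma\in P$ reverse each of the two row segments of $I$. The entries of $t$ in the upper segment increase from $t(b)$, and those in the lower segment increase up to $t(b')<t(b)$. Hence $t\sigma$ is decreasing on $I$. So $t\sigma w_W$ is increasing on $I$, and $T_{t\sigma}=T_{t\sigma w_W}T_{w_W}$. By \eqref{eq:row},
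\[
T_t\bfz=\pm T_{t\sigma}\bfz=\pm T_{t\sigma w_W}\,T_{w_W}\bfz\in vS.\qedhere
\]
\end{proof}

\begin{example}
Let $\lambda/\mu=(3,3)/(1)$ and $t=45123$, so that the entry $4$ lies directly above the entry $2$. Then $I=\{1,2,3,4\}$, and Step 2 reads
\[
T_{45123}\bfz=T_{54213}\bfz=T_{12453}\,T_{43215}\bfz\in vS .
\]
\end{example}

The second lemma gives the lower bound.

\begin{lemma}\label{lem:indep}
If $a\ne0$, then the elements $T_t\bfz$, for $t\in\SYT(\lambda/\mu)$, are linearly independent in $H_{R;a}(\SG_n)$.
\end{lemma}

\begin{proof}
We show by induction on $\ell(t)$ that every standard $t$ satisfies
\begin{equation}\label{eq:lead}
T_t\bfz=a^{N+\ell(t)}T_{tw}+(\text{longer terms}).
\end{equation}
For $t=\id$, this is \eqref{eq:z}. Otherwise, choose $k$ such that $t':=s_kt$ is shorter than $t$. Then $k+1$ lies in a higher row of $t$ than $k$, and so it is strictly right of $k$ by \eqref{eq:position}. Hence $t'$ is standard, and $k+1$ precedes $k$ in its column word $t'w$. Thus $tw=s_kt'w$ has length $\ell(t'w)-1$. Now multiply \eqref{eq:lead} for $t'$ on the left by $T_k$. By \eqref{eq:mult}, the leading term contributes $a^{N+\ell(t)}T_{tw}$, and every other resulting term has length at least $\ell(t'w)$. This proves \eqref{eq:lead}.

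In a nontrivial linear combination of the $T_t\bfz$, choose a tableau $t$ that occurs and has $\ell(tw)$ minimal. By \eqref{eq:lead}, the coefficient of $T_{tw}$ is nonzero.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d:=|\SYT(\lambda/\mu)|$. As a submodule of the free module $H$ over the principal ideal domain $A$, the module $S$ is free, say of rank $r$. Every specialization $\calF_f(S)$ therefore has dimension $r$.

For $t\in\SG_n$, let $e_t$ be the class of $T_t\bfz$ in $\calF_{\theta_0}(S)=S/v^{1/2}S$. These classes span. By \eqref{eq:row}, those with $t$ row-standard suffice, and by Lemma~\ref{lem:vanish}, those with $t$ standard suffice. Hence $r\le d$.

(1), (2) Let $f\colon A\to F$ be $\iota$, or $\theta_q$ with $q\ne0$. Applying $f$ to coefficients induces a surjective module homomorphism $\calF_f(S)\to S^{\lambda/\mu}(F;f(v))$. Since $f(v)\neq0$, Lemma~\ref{lem:indep} gives
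\[
d\le\dim_FS^{\lambda/\mu}(F;f(v))\le r\le d .
\]
So $r=d$, and the surjection is an isomorphism.

(3) Since $r=d$, the spanning set $\{e_t\mid t\in\SYT(\lambda/\mu)\}$ is a basis of $\calF_{\theta_0}(S)$. Let $t$ be standard and $1\le k\le n-1$. There are three cases.

\textbf{Case 1:} $k+1$ is in a higher row than $k$. Then $\ell(s_kt)<\ell(t)$, so $T_ke_t=-e_t$ by \eqref{eq:mult} with $a=0$.

\textbf{Case 2:} $k+1$ is in the same row as $k$. Then $\ell(s_kt)>\ell(t)$ and $s_kt=ts_m$ with $s_m\in P$, so $T_ke_t=e_{ts_m}=-e_t$ by \eqref{eq:row}.

\textbf{Case 3:} $k+1$ is in a lower row than $k$. Then $\ell(s_kt)>\ell(t)$, so $T_ke_t=e_{s_kt}$. The tableau $s_kt$ is row-standard, so by Lemma~\ref{lem:vanish} this vector is zero unless $s_kt$ is standard.

By \eqref{eq:position}, these are the rules of Definition~\ref{def:modules}(2). Thus $e_t\mapsto t$ is an isomorphism onto $X_{\lambda/\mu}$.
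\end{proof}

The basis theorem \cite[Lemma 4.12]{KLO26} now follows.

\begin{corollary}\label{cor:basis}
The elements $T_t\bfz$, for $t\in\SYT(\lambda/\mu)$, form an $A$-basis of $S$. If $t$ is row-standard but not standard, then all coordinates of $T_t\bfz$ in this basis are divisible by $v$.
\end{corollary}

\begin{proof}
Let $\Delta\in A$ be the determinant of these $d=r$ elements with respect to some basis of $S$. By Lemma~\ref{lem:indep} and the proof above, they give a basis of $\calF_{\theta_q}(S)$ for every $q\in\C$, including $q=0$. So the polynomial $\Delta$ has no complex root and is a unit of $A$. The second assertion is Lemma~\ref{lem:vanish}.
\end{proof}

\begin{remark}
The proof of (3) is not tied to $\C[v^{1/2}]$. Let $R$ be a principal ideal domain and $\mathfrak p$ a maximal ideal containing $a\ne0$. Then $1+a\ne0$, so both lemmas hold over $(R,a)$. The same count shows that $S^{\lambda/\mu}(R;a)$ has rank $d$, and that its reduction modulo $\mathfrak p$ is $X_{\lambda/\mu}$ defined over $R/\mathfrak p$.
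\end{remark}

\begin{remark}
The companion result for cell modules \cite[Theorem 4.19]{KLO26} is independent of Theorem~\ref{thm:main} and is already short. We record it for completeness, using the rescaling from \cite{KLO26}. Let $\{C_u\}$ be the Kazhdan--Lusztig basis and put $D_u:=v^{\ell(u)/2}C_u$. By the multiplication formula of \cite{KL}, we have $T_kD_u=-D_u$ if $\ell(s_ku)<\ell(u)$, and otherwise
\[
T_kD_u=D_{s_ku}+vD_u+\sum_{y}m_{y,u}\,v^{(\ell(u)-\ell(y)+1)/2}D_y ,
\]
where $m_{y,u}\in\mathbb Z$ and $\ell(y)<\ell(u)$ in the sum. The module attached to a left cell $\Gamma$ is free over $A$ on $\{D_u\mid u\in\Gamma\}$, with terms indexed outside $\Gamma$ read as zero. If $v^{1/2}$ is sent to a unit, the rescaling can be undone and we obtain the cell module. If $v^{1/2}$ is sent to $0$, only $D_{s_ku}$ survives in the display, which gives the defining action of the dual plactic class module.
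\end{remark}

\end{document}
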